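\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Central Peak of the Ising Spin-Glass Model in a Weak Transverse Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the central peak in the frequency dependent susceptibility of the infinite-range Ising spin glass in a weak transverse field $\Gamma$. The static approximation represents this peak by a $\delta$-function, separated by a gap from the rest of the spectrum. We prove that at every finite temperature $T\ge T_{\rm g}$ the peak has a width of order $\Gamma^2/J$ and that its wings fill the gap. As $\Gamma\to0$ the line shape converges to the unique solution of a classical equation in which a spin can flip only when its local field vanishes. The limiting shape is a superposition of Lorentzians. Its relaxation time diverges as $(T-T_{\rm g})^{-1}$, and at $T_{\rm g}$ the limiting correlation function decays as $t^{-1/2}$.
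\end{abstract}

\maketitle

An isolated Ising spin glass has no dynamics until quantum fluctuations are switched on. How it relaxes when they are weak is a basic question about frustrated quantum magnets. Its simplest setting is the Hamiltonian
\begin{equation}
H=-\frac{1}{\sqrt N}\sum_{i<j}J_{ij}S^z_iS^z_j-\Gamma\sum_i S^x_i ,
\label{hamil}
\end{equation}
where the $N$ spins have length $1/2$ and the $J_{ij}$ are independent centered Gaussian variables of variance $J^2$. At $\Gamma=0$ the system freezes at $T_{\rm g}=J/4$. We take $T_{\rm g}$ as the unit of energy, so that $\beta=T_{\rm g}/T$, and write $\sigma^{x,y,z}=2S^{x,y,z}$.

The model has been used to interpret the low-frequency absorption of $\rm LiHo_{0.167}Y_{0.833}F_4$ in a transverse field \cite{wu}. Rozenberg and Grempel \cite{rg} attributed this absorption to a central peak in the local relaxation function $\chi''(\omega)/\omega$. For small $\Gamma$ they treated the local field as static. They obtained a $\delta$-function at $\omega=0$, no weight for $0<|\omega|<\Gamma$, and a continuum with an inverse square-root edge at $|\omega|=\Gamma$. They noted that the zero width is an artifact, and inferred from their imaginary-time data that the true width is far below $T$.

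The dynamics near the quantum critical point \cite{huse} and in the glass phase \cite{glass} has been analyzed in detail. The mean-field equations have also been solved numerically, in imaginary time \cite{kiss,bieniek} and, for dense spin systems at infinite temperature, in real time \cite{graesser}. Rigorous work has concentrated on the free energy and on replica order \cite{lrrs,mw}. Resonant spin flips assisted by the drift of the local fields are a familiar mechanism in molecular magnets \cite{ps} and in many-body delocalization \cite{burin}. The closest precursor of our limiting equation is Zusman's theory of electron transfer in a given slow solvent \cite{zusman}. To our knowledge, the shape of the central peak of (\ref{hamil}) has not been derived.

In this paper we obtain that shape exactly in the limit $\Gamma\to0$, at fixed temperature. The difficulty is that there is no external bath. A spin relaxes because the others move its field through zero, and they move only by the same mechanism. The noise is thus as slow as the relaxation it causes, and all orders in $\Gamma^2t$ contribute. We sum them, and we prove the roughness of the noise, on which the summation depends, by a continuity argument in time. We then solve for the critical behavior of the limiting peak. All results are analytic.

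We start from the single-spin problem of Bray and Moore \cite{bm}, written as a spin coupled to a harmonic bath,
\begin{equation}
H_{\rm loc}=H_B-\sigma^zX-\tfrac12\Gamma\sigma^x ,
\end{equation}
with $X$ linear in the bath coordinates. A \emph{paramagnetic solution} is a function $C$ such that
\begin{equation}
C(t)=\langle X(t)X(0)\rangle_B=\langle\sigma^z(t)\sigma^z(0)\rangle_{\rm loc}=\int e^{-i\omega t}\rho(d\omega).
\label{self}
\end{equation}
Here $\rho$ is a probability measure obeying detailed balance, $\rho(-d\omega)=e^{-\beta\omega}\rho(d\omega)$, and $\chi''=\frac\pi4(1-e^{-\beta\omega})\rho$. Since $\dot\sigma^z=-\Gamma\sigma^y$,
\begin{equation}
\ddot C=-\Gamma^2Y,\qquad Y(t)=\langle\sigma^y(t)\sigma^y(0)\rangle_{\rm loc},\qquad \int\omega^2\rho(d\omega)=\Gamma^2 .
\label{sumrule}
\end{equation}
For finitely many oscillators the averages are ordinary traces. For a general bath they are defined as limits of these. The convergent expansion built on Eq.~(\ref{weight}) below shows that the limits exist and depend continuously on $\rho$. The probability measures with detailed balance and second moment at most $\Gamma^2$ form a convex, weakly compact set, so a solution exists by Schauder's theorem.

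The limiting problem lives on the slow time $s=\Gamma^2t$. Let $c$ be an even function with $c(0)=1$. For $s_1<\dots<s_n$, let $p_n(m)$ be the density at $m\in\mathbb R^n$ of a centered Gaussian vector with covariance $c(s_j-s_k)$. Given signs $\sigma_0=1$ and $\sigma_1,\dots,\sigma_n=\pm1$, put
\begin{align}
m_j&=\beta\Big[\sigma_{j-1}-\sum_{k<j}(\sigma_k-\sigma_{k-1})\,c(s_j-s_k)\Big],\label{mj}\\
\Phi[c](s)&=1+\sum_{n\ge1}\Big(-\frac\pi4\Big)^n\sum_{\sigma_1,\dots,\sigma_n}\ \int_{0<s_1<\dots<s_n<s}p_n(m)\,d^ns .\label{Phi}
\end{align}
This series describes a classical spin that flips at the rate $\frac\pi4\delta(h)$. Its field $h$ is the sum of a Gaussian noise of covariance $c$ and of the retarded reaction (\ref{mj}) to the spin's own history. At $\beta=0$ it is the average of $\exp[-\frac\pi2\int_0^s\delta(h)\,ds']$. Define
\begin{equation}
\kappa=\sqrt{\pi/8}\;e^{-\beta^2/2},\qquad y_0(t)=e^{-2t^2}\cos2\beta t,\qquad\text{so that}\quad\int_0^\infty y_0\,dt=\kappa .
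\end{equation}
We shall prove three statements.

(A) For every $\beta\ge0$ the equation $c=\Phi[c]$ has exactly one solution that is regular in the sense of Eq.~(\ref{regular}) below. It has the form
\begin{equation}
c(s)=\int_{[0,\infty)}e^{-r|s|}\mu(dr)
\label{mixture}
\end{equation}
with a probability measure $\mu$, and $c(s)=1-\kappa s+\frac13\sqrt{\pi\kappa}\,s^{3/2}+O(s^2)$ as $s\to0^+$.

(B) Fix $0<\beta<\infty$ and $L_0<\infty$. For any choice of paramagnetic solutions, as $\Gamma\to0$,
\begin{gather}
\sup_{|s|\le L_0}\big|C(s/\Gamma^2)-c(s)\big|\to0,\label{main}\\
\int_0^{L_0/\Gamma^2}\big|{\rm Re}\,Y(t)-y_0(t)+\Gamma^2c''(\Gamma^2t)\big|\,dt\to0 .\label{strong}
\end{gather}
For $\beta\le1$ and any $\Gamma$, the paramagnetic solution is unique. It is the limit in probability, as $N\to\infty$, of $C_N(t)=N^{-1}\sum_i\langle\sigma_i^z(t)\sigma_i^z(0)\rangle$ in the model (\ref{hamil}).

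(C) For $\beta\le1$ we have $c(\infty)=0$. There is a number $\Lambda_0(\beta)$, lying between $1/\kappa$ and an absolute constant, such that
\begin{equation}
\int_0^\infty c\,ds=\frac{\Lambda_0}{1-\beta^2}\quad(\beta<1),\qquad
c(s)\sim\Big(\frac{\Lambda_0}{\pi s}\Big)^{1/2}\quad(\beta=1,\ s\to\infty).
\label{critical}
\end{equation}
For $\beta>1$, where the paramagnetic solution is only an unstable continuation, $c(\infty)\ge1-\beta^{-2}$.

These statements fix the spectrum. By Eq.~(\ref{main}), in the sense of weak convergence in the variable $\omega/\Gamma^2$,
\begin{equation}
\frac{\chi''(\omega)}{\omega}\simeq\frac\beta4\int\mu(dr)\,\frac{\Gamma^2r}{\omega^2+\Gamma^4r^2}.
\label{peak}
\end{equation}
For $T\ge T_{\rm g}$ the measure $\mu$ has no atom at zero, so none of the $\delta$-function survives. The $s^{3/2}$ term in (A) shows that the peak is not a single Lorentzian. In the original units its mean rate is $\sqrt{2\pi}\,(\Gamma^2/J)\exp(-J^2/32T^2)$.

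Equation (\ref{strong}) gives the wings. If $\rho_e$ is the even part of $\rho$, then $\omega^2\rho_e$ has Fourier transform $\Gamma^2{\rm Re}\,Y$. Smooth it with a resolution of order $\Gamma^2$, by multiplying $Y$ with a fixed even continuous function of $\Gamma^2t$ that has compact support and equals one at the origin. For $|\omega|\gg\Gamma^2$ the term $c''$ drops out by the Riemann--Lebesgue lemma, and the smoothed density is $(\kappa\Gamma^2/\pi)[e^{-\omega^2/8}\cosh(\beta\omega/2)+o(1)]$. In this sense
\begin{equation}
\chi''(\omega)\simeq\frac{\kappa\Gamma^2}{2\omega^2}\,e^{-\omega^2/8}\sinh\frac{\beta\omega}2,\qquad\Gamma^2\ll|\omega|\lesssim1 .
\label{wings}
\end{equation}
For $|\omega|\gg\Gamma$ this agrees with the continuum of Ref.~\cite{rg}. However, it continues through $|\omega|=\Gamma$ with neither an edge singularity nor a gap.

We begin the derivation with the estimates on which everything rests. For a finite real measure $f$ on $[0,L]$, let $F(s)=f([0,s])$ and
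\[
V_c[f]=\iint c(s-s')f(ds)f(ds'),\qquad\|f\|^2=F(L)^2+\int_0^LF^2ds .
\]
We call $c$ \emph{$\lambda$-regular on $[0,L_0]$} if it is continuous and
\begin{equation}
V_c[f]\ge\lambda\|f\|^2\quad\text{for all }f\text{ and all }L\le L_0 .
\label{regular}
\end{equation}
It is \emph{regular} if this holds for every $L_0$ with some $\lambda>0$. The condition is a version of Berman's local nondeterminism \cite{berman}. Below, $K$ denotes constants that depend only on $\lambda$, $L_0$ and an upper bound on $\beta$. For an even $c$ with $c''$ integrable on $(0,L)$, integration by parts gives
\begin{align}
V_c[f]={}&c(0)F(L)^2+2F(L)\int_0^Lc'(L-s)F(s)\,ds\nonumber\\
&-2c'(0^+)\int_0^LF^2ds-\iint c''(|s-s'|)F(s)F(s')\,ds\,ds' .
\label{parts}
\end{align}
Hence, if $\Delta$ is even and $\Delta(0)=\Delta'(0^+)=0$,
\begin{equation}
|V_\Delta[f]|\le(2+\sqrt L)\,D(L)\|f\|^2,\qquad D(L)=\int_0^L|\Delta''|\,ds .
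\label{perturb}
\end{equation}

Now take $f=\sum_ju_j\delta_{s_j}$, shifted so that $s_1=0$ and $s_n=L$. With $a_j=s_{j+1}-s_j$ and $U_j=u_1+\dots+u_j$ we have $\|f\|^2=U_n^2+\sum_{j<n}a_jU_j^2$, and
\begin{gather}
p_n(m)=\pi^{-n}\int d^nu\;e^{-2V_c[f]+2iu\cdot m},\label{fourier}\\
\int d^nu\;e^{-\lambda\|f\|^2}=\Big(\frac\pi\lambda\Big)^{n/2}\prod_{j<n}a_j^{-1/2},\qquad
\int\delta\Big(s-\sum_ja_j\Big)\prod_{j<n}\frac{da_j}{\sqrt{a_j}}=\frac{\pi^{\frac{n-1}2}s^{\frac{n-3}2}}{(\frac{n-3}2)!},
\label{integrals}
\end{gather}
the last identity for $n\ge2$. Since $p_n(m)$ depends on the times only through the $a_j$, the integral in (\ref{Phi}) equals $\int(s-\sum_ja_j)_+\,p_n(m)\,d^{n-1}a$. The term $n=1$ of (\ref{Phi}) is $-\kappa s$. For $\lambda$-regular $c$ the series therefore converges absolutely, and
\begin{equation}
\Phi[c]'(0^+)=-\kappa,\qquad|\Phi[c]''(s)|\le Ks^{-1/2}\quad(0<s\le L_0).
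\label{apriori}
\end{equation}
By dominated convergence, $\Phi[c]$ is continuous in $\beta$ and under pointwise limits of $\lambda$-regular functions.

Next let $c_0,c_1$ be $\lambda$-regular, with equal slopes at $0^+$ and integrable second derivatives. Put $\Delta=c_1-c_0$ and differentiate (\ref{fourier}) along $c_0+\theta\Delta$, which is $\lambda$-regular for $0\le\theta\le1$. The derivative of $V$ is bounded by (\ref{perturb}). The derivative of $u\cdot m$ is a combination, with coefficients at most $2\beta$, of the $n-1$ sums
\[
\sum_{j>k}u_j\Delta(s_j-s_k)=\int_{s_k}^L\Delta'(s-s_k)[F(L)-F(s)]\,ds ,
\]
each at most $(L+\sqrt L)D(L)\|f\|$ in modulus. As $(1+\|f\|^2)e^{-2\lambda\|f\|^2}\le Ke^{-\lambda\|f\|^2}$, Eq.~(\ref{integrals}) gives
\begin{equation}
|\Phi[c_1]''(s)-\Phi[c_0]''(s)|\le Ks^{-1/2}D(s).
\label{volterra}
\end{equation}
For two regular solutions, (\ref{apriori}) and (\ref{volterra}) yield $D'\le Ks^{-1/2}D$ with $D(0)=0$, so $D=0$. This proves uniqueness on every interval $[0,L_0]$.

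To construct the solution we show that $\Phi$ preserves the form (\ref{mixture}). Note first that $e^{-r|s|}$ is regular, uniformly for $r$ in a compact subset of $(0,\infty)$. Indeed, with $v(s)=\int_{[0,s]}e^{-r(s-s')}f(ds')$ one has $V[f]=v(L)^2+2r\int_0^Lv^2$ and $F(s)=v(s)+r\int_0^sv$. Mixtures that give at least a fixed weight to such a subset are therefore uniformly regular.

Consider a finite mixture $c=\sum_\alpha w_\alpha e^{-r_\alpha|s|}$ with $r_\alpha>0$. We associate with it a Markov process for a sign $\sigma$ and real variables $x_\alpha$, whose generator is $\mathcal L=\mathcal L_d+\mathcal L_f$:
\begin{align}
\mathcal L_d&=\sum_\alpha r_\alpha\big[w_\alpha\partial_\alpha^2-(x_\alpha-\beta w_\alpha\sigma)\partial_\alpha\big],\nonumber\\
\mathcal L_f\varphi&=\tfrac\pi4\,\delta_\epsilon(h)e^{-\beta\sigma h}\,[\varphi(-\sigma,x)-\varphi(\sigma,x)],\qquad h=\sum_\alpha x_\alpha .
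\label{markov}
\end{align}
Here $\delta_\epsilon$ is a bounded even probability density supported in $[-\epsilon,\epsilon]$. Let $\nu_0$ be the law of independent centered Gaussians $x_\alpha$ with variances $w_\alpha$. The process is reversible for the measure $\frac12e^{\beta\sigma h-\beta^2/2}\nu_0(dx)$. By the spectral theorem, $c_\epsilon(s)=\langle\sigma\,e^{s\mathcal L}\sigma\rangle$ has the form (\ref{mixture}).

Expand $c_\epsilon$ in the bounded operator $\mathcal L_f$, taking $\sigma_0=1$ by symmetry. The $j$th insertion takes $\sigma_{j-1}$ to $\sigma_j$ with weight $-\frac\pi4\sigma_{j-1}\sigma_j\delta_\epsilon(h)e^{-\beta\sigma_{j-1}h}$. The factors $\sigma_{j-1}\sigma_j$ cancel against the final $\sigma_n$. For a prescribed history of $\sigma$, the fields $h(s_j)$ are Gaussian, with covariance $c(s_j-s_k)$ and means $m_j$. Thus $c_\epsilon\to\Phi[c]$ as $\epsilon\to0$, by dominated convergence and (\ref{integrals}). Any nonconstant mixture is a limit of uniformly regular finite ones, and pointwise limits of completely monotone functions are completely monotone. Hence $\Phi[c]$ has the form (\ref{mixture}) whenever $c$ does and is not constant.

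Let $\mathcal K$ be the set of mixtures with $c'(0^+)=-\kappa$ and $\int_0^{s_0}c''\le\kappa/2$, where $s_0\le1/4$. For $c\in\mathcal K$ and $L\le s_0$, Eq.~(\ref{parts}) and $|c'|\le\kappa<1$ give
\[
V_c[f]\ge(1-\sqrt{\kappa L})\Big[F(L)^2+\kappa\int_0^LF^2\Big]\ge\tfrac\kappa2\|f\|^2 .
\]
So (\ref{apriori}) holds on $(0,s_0]$ with $K$ independent of $s_0$. For small $s_0$, $\Phi$ then maps $\mathcal K$ into itself. The set $\mathcal K$ is also uniformly regular on every interval. To see this, note that $\int r\,\mu(dr)=\kappa$ and $\int re^{-rs_0}\mu(dr)\ge\kappa/2$. The ranges $r<\kappa/8$ and $r>R=s_0^{-1}\ln8$ each contribute at most $\kappa/8$ to the last integral, so $\mu([\kappa/8,R])\ge\kappa/4R$.

We now iterate $\Phi$ starting from $e^{-\kappa|s|}\in\mathcal K$. By (\ref{volterra}), the distance $D(L_0)$ between the $j$th iterate and the next is at most $K(2K\sqrt{L_0})^j/j!$. The iterates therefore converge to a solution in $\mathcal K$. All constants are uniform for $0\le\beta\le1$, so $c(s)$ is continuous in $\beta$ on that range. Finally, the terms $n\ge3$ contribute $O(1)$ to $c''$, while $n=2$ contributes
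\[
\frac{\pi\kappa}{2\sqrt{2\pi(1-c^2)}}\exp\Big[-\frac{\beta^2(1-c)}{2(1+c)}\Big]=\frac14\sqrt{\frac{\pi\kappa}s}+O(1).
\]
This completes the proof of (A).

We turn to the quantum problem. Write
\[
\langle A(t)A(0)\rangle_{\rm loc}=Z_{\rm loc}^{-1}\,{\rm Tr}\big[Ae^{-iH_{\rm loc}t}Ae^{-\beta H_{\rm loc}}e^{iH_{\rm loc}t}\big],\qquad A=\sigma^z\text{ or }\sigma^y ,
\]
and expand the three exponentials in $\Gamma$, as in the theory of the spin-boson model \cite{leggett}. A term is specified by spin paths $\sigma_\pm(t')$ on the two real branches and $\zeta(\tau)$ on $0\le\tau\le\beta$. It carries a factor $\pm i\Gamma/2$ for each flip of $\sigma_\pm$, a factor $\Gamma/2$ for each of the $l$ flips of $\zeta$, and two matrix elements of $A$. Put $\xi=(\sigma_+-\sigma_-)/2$ and $\bar\sigma=(\sigma_++\sigma_-)/2$. Wick's theorem for the bath supplies the remaining factor,
\begin{equation}
W=\exp\Big[\mathcal A-2\mathcal V+2i\int_0^t\xi(t')M(t')\,dt'\Big],
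\label{weight}
\end{equation}
where, with $G(t)=-2\int_0^t{\rm Im}\,C$,
\begin{gather*}
\mathcal A=\frac12\iint\zeta(\tau)\zeta(\tau')\,C(-i|\tau-\tau'|),\qquad
\mathcal V=\iint\xi(t')\xi(t'')\,{\rm Re}\,C(t'-t''),\\
M(t')=\int_0^\beta\zeta(\tau)\,C(-t'-i\tau)\,d\tau+\int_0^{t'}\dot G(t'-t'')\,\bar\sigma(t'')\,dt'' .
\end{gather*}
The normalization is the sum of $(\Gamma/2)^le^{\mathcal A}$ over closed paths $\zeta$. It is at least $2$.

Detailed balance gives $0<C(-i\tau)\le1$, so $|\mathcal A|\le\beta^2/2$. It also gives $|\int\xi(t')C(-t'-i\tau)dt'|\le2\sqrt{\mathcal V}$, by $e^{-\tau\omega}\le1+e^{-\beta\omega}$ and the Schwarz inequality. The second term of $M$ is real. Therefore
\begin{equation}
|W|\le e^{\beta^2/2+4\beta\sqrt{\mathcal V}-2\mathcal V}\le e^{5\beta^2-\mathcal V},
\label{modulus}
\end{equation}
and the expansion converges at fixed $\Gamma$ and $t$, uniformly in the bath. For a paramagnetic solution we have in addition, uniformly in $t$ and $0\le\tau\le\beta$,
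\begin{equation}
|C(t-i\tau)-{\rm Re}\,C(t)|\le K\Gamma,\qquad|G(t)-\beta[1-{\rm Re}\,C(t)]|\le K\Gamma^2 .
\label{slow}
\end{equation}
These bounds follow from the sum rule (\ref{sumrule}), from $|e^{-\tau\omega}-1|\le\beta|\omega|(1+e^{-\beta\omega})$, and from
\[
{\rm Im}\,C=-\int\sin\omega t\,\tanh\frac{\beta\omega}2\,\rho(d\omega),\qquad G=\int(1-\cos\omega t)\,\frac2\omega\tanh\frac{\beta\omega}2\,\rho(d\omega).
\]
In particular, the normalization tends to $2e^{\beta^2/2}$ as $\Gamma\to0$.

The continuity argument runs as follows. Define $\Delta$ by
\begin{equation}
c_\Gamma(s)\equiv{\rm Re}\,C(s/\Gamma^2)=c(s)+\Delta(s)+\Gamma^2\psi(s/\Gamma^2),\qquad\psi(t)=\int_0^\infty\min(|t|,t')\,y_0(t')\,dt' .
\label{split}
\end{equation}
Then $\Delta(0)=\Delta'(0^+)=0$, and $D(L_0)$ is exactly the integral in (\ref{strong}). By (A) and (\ref{perturb}) there are $\epsilon_0,\lambda>0$ such that $c+\Delta$ is $2\lambda$-regular on $[0,L]$ whenever $L\le L_0$ and $D(L)\le\epsilon_0$. Let $L_\Gamma$ be the largest such $L$. We shall show that $D(L_\Gamma)\to0$. Since $D$ is continuous, $L_\Gamma<L_0$ would force $D(L_\Gamma)=\epsilon_0$. It will follow that $L_\Gamma=L_0$ for small $\Gamma$, which gives (\ref{strong}) and, with (\ref{slow}) and (\ref{split}), also (\ref{main}).

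Take $t\le L_\Gamma/\Gamma^2$, and let $f$ be the image of $\xi(t')dt'$ on the slow time axis, so that $\mathcal V=V_{c_\Gamma}[f]$. The function $\psi$ is a constant plus an integrable function, and $|\xi|\le1$. The last term of (\ref{split}) thus contributes at most $K\Gamma^2(\|f\|^2+t)$ to $\mathcal V$ in modulus. For small $\Gamma$ we obtain $\mathcal V\ge\lambda\|f\|^2-K$.

A real-time path alternates between ``blips'', where $\xi=\pm1$, and ``sojourns'', where $\xi=0$ \cite{leggett}. Let $u_1,\dots,u_n$ be the lengths of the blips, in the time $t$ and with the sign of $\xi$. Let $a_1,\dots,a_{n-1}$ be the lengths of the sojourns between them, in the time $s$, and $a_0$ that of the initial sojourn if there is one. On the $j$th sojourn $F=U_j$. Hence, by (\ref{modulus}),
\begin{equation}
|W|\le K\exp\Big[-\lambda U_n^2-\lambda\sum_{j=1}^{n-1}a_jU_j^2\Big].
\label{majorant}
\end{equation}
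By (\ref{integrals}), the integral of this bound over $u$ and $a$, summed over the signs of the sojourns, is at most $K^n/(\frac{n-1}2)!$. The flips of $\zeta$ add a factor $(\beta\Gamma/2)^l/l!$. We thus have a summable majorant up to times of order $\Gamma^{-2}$, apart from powers of $\Gamma$ that we now count.

Each flip gives a factor $\Gamma$, and each integration over an $a_j$ gives $\Gamma^{-2}$. In $C(t)$ the path ends with a sojourn, whose length is fixed by $t$. It begins with a sojourn if $l$ is even and with a blip if $l$ is odd. The terms are of order $\Gamma^l$ and $\Gamma^{l+1}$, respectively, so only $l=0$ survives. In the measure $Y(t)\,dt$ the path ends with a blip. It begins with a blip if $l$ is even and with a sojourn if $l$ is odd. The terms have total variation of order $\Gamma^l$ and $\Gamma^{l-1}$, respectively, so only $l=0,1$ survive.

Because $D(L_\Gamma)\le\epsilon_0$, the derivatives $c_\Gamma'$ are uniformly bounded on $[0,L_\Gamma]$. Any sequence $\Gamma\to0$ therefore has a subsequence along which $L_\Gamma\to L_*$ and $c_\Gamma$, continued as a constant beyond $L_\Gamma$, converges uniformly to some $c_*$. By (\ref{split}), $c_*$ is $2\lambda$-regular on $[0,L_*]$.

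Fix $u$, $a$ and $\zeta$, with $\sum_ja_j<L_*$. On the slow axis the blips shrink to points $s_j$, so $\mathcal V\to V_{c_*}[\sum_ju_j\delta_{s_j}]$. Also $\mathcal A\to\bar\zeta^2/2$, where $\bar\zeta=\int_0^\beta\zeta$. Integrate the second term of $M$ by parts and use (\ref{slow}). On the $j$th blip this gives
\begin{equation}
M\to\bar\zeta\,c_*(s_j)+\beta\sigma_0[1-c_*(s_j)]+\beta\sum_{k<j}(\sigma_k-\sigma_{k-1})[1-c_*(s_j-s_k)].
\label{Mlimit}
\end{equation}
Here $\sigma_k$ is the value of $\bar\sigma$ on the $k$th sojourn, and $\sigma_0=0$ if the path begins with a blip. All the integrands thus converge pointwise.

In $C(t)$ with $l=0$ we have $\bar\zeta=\beta\sigma_0$. By symmetry we may take $\sigma_0=1$, and (\ref{Mlimit}) becomes $m_j$. The two flips that bound the $j$th blip lie on the same branch if $\sigma_j=\sigma_{j-1}$, and on opposite branches otherwise. They give $-\Gamma^2\sigma_{j-1}\sigma_j/4$ for either sign of $u_j$. The two operators $\sigma^z$ give $\sigma_0\sigma_n$. By (\ref{fourier}) the $u$-integrals produce $\pi^np_n(m)$. Dominated convergence now yields $c_*=\Phi[c_*]$ on $[0,L_*]$. By uniqueness, $c_*=c$ there.

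In $Y(t)\,dt$ the term $l=0$, $n=1$ has no flips. It tends to $e^{-2t^2-2i\beta t}$, whose real part is $y_0$, and by (\ref{majorant}) the difference tends to zero in $L^1(0,L_\Gamma/\Gamma^2)$. Every other surviving term contains at least one variable $a_j$. Its integrand, restricted to total durations $s=\sum_ja_j+\Gamma^2\sum_j|u_j|\le L_\Gamma$, converges in $L^1$ by dominated convergence. Its contribution to $Y\,dt$ is the image of this integrand under the map to $s$. Taking an image does not increase $L^1$ norms. The shift $\Gamma^2\sum_j|u_j|$ can be absorbed in one $a_j$, and it disappears in the limit because translations are continuous in $L^1$. Consequently $\Delta''$, restricted to $[0,L_\Gamma]$, converges in $L^1(ds)$. The limit must vanish, since $\Delta\to c_*-c=0$. Thus $D(L_\Gamma)\to0$ along a subsequence of every sequence, which proves (\ref{main}) and (\ref{strong}).

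We next identify $C$ with the correlation function of the $N$-spin model for $\beta\le1$. This step adapts the weak-disorder method of Leschke, Rothlauf, Ruder and Spitzer \cite{lrrs}. Represent the partition function $Z$ by closed imaginary-time paths $\zeta_1,\dots,\zeta_N$. In $L^2([0,\beta]^2)$, with norm $|\cdot|$, put $\mathcal C_N=N^{-1}\sum_i\zeta_i\otimes\zeta_i$ and $\mathcal C(\tau,\tau')=C(-i|\tau-\tau'|)$. The disorder average, denoted $\mathbb E$, gives the paths the weight $\exp[(N|\mathcal C_N|^2-\beta^2)/4]$. Equivalently, the annealed law consists of independent paths of weight $e^{\mathcal A}$, tilted by $\exp(N|\mathcal C_N-\mathcal C|^2/4)$.

For these independent paths, (\ref{self}) says that $\mathcal C_N$ has mean $\mathcal C$. The mean of $|\mathcal C_N-\mathcal C|$ is at most $\beta/\sqrt N$, and changing one path changes it by at most $2\beta/N$. By the bounded-differences inequality \cite{mcd}, it exceeds its mean by $x$ with probability at most $e^{-Nx^2/2\beta^2}$. This beats the tilt. For every $x>0$, the annealed probability of $|\mathcal C_N-\mathcal C|>x$ is therefore exponentially small.

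In $\mathbb EZ^2$ the two replicas are coupled by a factor at most $\exp(|\sum_i\zeta_i\otimes\zeta_i'|^2/2N)$. Average this over the symmetries $\zeta_i\to-\zeta_i$, using Gaussian linearization and $\cosh x\le e^{x^2/2}$. The result is at most $\det(1-B)^{-1/2}$, with $B\ge0$ and ${\rm Tr}\,B=\beta^2$. Hence $\mathbb EZ^2\le(1-\beta^2)^{-1/2}(\mathbb EZ)^2$ for $\beta<1$. The Paley--Zygmund inequality and Gaussian concentration of $\ln Z$ then give $Z\ge e^{-o(N)}\mathbb EZ$ with probability tending to one. This extends to $\beta=1$, because $N^{-1}\mathbb E\ln Z$ and $N^{-1}\ln\mathbb EZ$ are Lipschitz in $J$, uniformly in $N$.

By Markov's inequality, the Gibbs probability of $|\mathcal C_N-\mathcal C|>x$ now tends to zero. Thus $C_N(-i\tau)\to C(-i\tau)$ in $L^2(0,\beta)$, in probability. The spectral measures of $C_N$ obey detailed balance and the sum rule (\ref{sumrule}). They are therefore tight, and uniqueness of the Laplace transform gives $C_N(t)\to C(t)$ at real times. Since this applies to any paramagnetic solution, there is only one. This completes the proof of (B).

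It remains to study long times. Let $\hat c(z)=\int_0^\infty e^{-zs}c\,ds$. We claim that
\begin{equation}
\frac{\hat c}{1-z\hat c}=\beta^2\hat c+\Lambda(z),\qquad
\frac1\kappa\le\Lambda(z)\le\frac1\kappa+\int_0^\infty e^{-zs}\,\Psi(c(s))\,ds ,
\label{memory}
\end{equation}
where $\Lambda$ is nonincreasing and, by Mehler's formula for the Hermite polynomials ${\rm He}_n$,
\begin{equation}
\Psi(c)=\sum_{n\ge2}\frac{{\rm He}_n(\beta)^2}{n!}\,c^n=\frac{e^{\beta^2c/(1+c)}}{\sqrt{1-c^2}}-1-\beta^2c=\tfrac12(1-\beta^2)^2c^2+O(c^3).
\label{Psi}
\end{equation}
The upper bound has the form of the closure approximation for diffusion-controlled reactions, and its variational origin goes back to Doi \cite{wf}. The $c^2$ term of $\Psi$ vanishes precisely at $T_{\rm g}$. This is what makes the bound strong enough to fix the critical behavior.

To prove (\ref{memory}), return to the process (\ref{markov}). Let $\mathcal E_{d,f}(\varphi)=-\langle\varphi\,\mathcal L_{d,f}\varphi\rangle$. Then $1/\hat c_\epsilon$ is the minimum of $z\langle\varphi^2\rangle+\mathcal E_d(\varphi)+\mathcal E_f(\varphi)$ subject to $\langle\sigma\varphi\rangle=1$. In equilibrium, $\sigma$ and the centered Gaussians $g_\alpha=x_\alpha-\beta w_\alpha\sigma$ are independent. Write $\varphi=b_0\sigma+\sum_\alpha b_\alpha x_\alpha+\varphi_\perp$, with $\varphi_\perp$ orthogonal to $\sigma$ and to all $g_\alpha$. The constraint reads $b_0+\beta\sum_\alpha w_\alpha b_\alpha=1$. We have $\langle\partial_\alpha\varphi_\perp\rangle=0$, and a flip leaves the $x_\alpha$ unchanged. The minimization therefore separates:
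\begin{gather*}
\frac1{\hat c_\epsilon}-z=\min_b\Big[\frac{b_0^2}{\Lambda_\epsilon}+\sum_\alpha(z+r_\alpha)w_\alpha b_\alpha^2\Big]=\frac1{\Lambda_\epsilon+\beta^2\hat c},\\
\frac1{\Lambda_\epsilon}=\min_{\varphi_\perp}\big[z\langle\varphi_\perp^2\rangle+\mathcal E_d(\varphi_\perp)+\mathcal E_f(\sigma+\varphi_\perp)\big].
\end{gather*}
So $\Lambda_\epsilon$ is nonincreasing in $z$. The choice $\varphi_\perp=0$ gives $\Lambda_\epsilon\ge1/\kappa_\epsilon$, where $\kappa_\epsilon=\mathcal E_f(\sigma)\to\kappa$.

For the upper bound, let $\nu_\epsilon$ be the probability measure proportional to $\delta_\epsilon(h)\nu_0$. Let $\varrho$ be its density with respect to the equilibrium law of $x$ given $\sigma$. Then
\[
\mathcal E_f(\varphi)=\frac{\kappa_\epsilon}4\int[\varphi(+,x)-\varphi(-,x)]^2d\nu_\epsilon\ge\kappa_\epsilon\langle\sigma\varrho\,\varphi\rangle^2 .
\]
With $g=\sum_\alpha g_\alpha$, expand $\varrho=\sum_nA_n{\rm He}_n(\sigma g)/n!$. Here $A_0=1$ and $A_n\to{\rm He}_n(-\beta)$ as $\epsilon\to0$. In $\sigma\varrho$ the terms $n=0,1$ are multiples of $\sigma$ and $g$. If $\mathcal R$ denotes the rest, then $1=\langle\sigma\varrho(\sigma+\varphi_\perp)\rangle-\langle\mathcal R\varphi_\perp\rangle$. The Schwarz inequality gives
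\[
\Lambda_\epsilon\le\frac1{\kappa_\epsilon}+\langle\mathcal R\,(z-\mathcal L_d)^{-1}\mathcal R\rangle=\frac1{\kappa_\epsilon}+\int_0^\infty e^{-zs}\sum_{n\ge2}\frac{A_n^2}{n!}\,c(s)^n\,ds .
\]
By Mehler's formula the last sum is at most $K(1-c)^{-1/2}$. Regularity and monotonicity give $1-c(s)\ge K^{-1}\min(s,1)$. We may thus let $\epsilon\to0$ and then let the finite mixture tend to the solution of $c=\Phi[c]$. This proves (\ref{memory}).

Put $q=c(\infty)=\lim_{z\to0}z\hat c$, which is less than one. Since $\Lambda>0$, Eq.~(\ref{memory}) implies $1/(1-z\hat c)\ge\beta^2$, and so $q\ge1-\beta^{-2}$. On the other hand, multiplying (\ref{memory}) by $z$ and letting $z\to0$ gives $q/(1-q)\le\beta^2q+\Psi(q)$. This is equivalent to
\[
{\rm artanh}\,q\le\frac{\beta^2q}{1+q},
\]
which forces $q=0$ for $\beta\le1$. As $c(s)$ is continuous in $\beta$ and decreasing in $s$, Dini's theorem shows that $c(s)\to0$ uniformly for $0\le\beta\le1$.

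In that range $\Psi(c(s))\le\frac12(1-\beta^2)c+Kc^3(1+s^{-1/2})$, with an absolute constant $K$. Inserting this in (\ref{memory}), we find
\begin{equation}
z\hat c^2+(1-\beta^2)\hat c\le\Lambda\le K+\tfrac12(1-\beta^2)\hat c+K\int_0^\infty e^{-zs}c^3ds .
\label{boot}
\end{equation}
Let $I(s)=1+\int_0^sc^3$ and take $z=1/s$. Because $c$ decreases, $\hat c\ge sc(s)/2$, and the integral in (\ref{boot}) is at most $I+sc^3$. Hence $sc^2\le K(I+sc^3)$. For large $s$ the last term can be absorbed, leaving $I'=c^3\le K(I/s)^{3/2}$. Integration from a large $s_1$ gives
\[
I(\infty)^{-1/2}\ge I(s_1)^{-1/2}-Ks_1^{-1/2}.
\]
Since $I(s_1)/s_1\to0$ uniformly in $\beta$, we can fix $s_1$ so that the right side is at least $\frac12I(s_1)^{-1/2}$. Thus $\int_0^\infty c^3$ is uniformly bounded. By (\ref{boot}), so are $(1-\beta^2)\hat c$ and $\Lambda$.

Being monotone and bounded, $\Lambda(z)$ has a limit $\Lambda_0$ as $z\to0$. For $\beta<1$, Eq.~(\ref{memory}) gives $\hat c(0)=\Lambda_0/(1-\beta^2)$. For $\beta=1$ it gives $z\hat c^2\to\Lambda_0$. The Tauberian theorem for monotone functions \cite{feller} turns this into $c(s)\sim(\Lambda_0/\pi s)^{1/2}$. This proves (C). The exponents are those of the classical model with relaxational dynamics \cite{sz}, although here the evolution is unitary and no thermostat is present.

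Finally, we comment on the low-frequency absorption. Reference \cite{rg} compared the measured $\chi''$ with the weight of the central peak. According to Eq.~(\ref{peak}), at weak field that weight is constant, while the absorption varies and is a function of $T$ and $\omega/\Gamma^2$ alone. When $\Gamma$ is proportional to the square of the applied field $H_{\rm t}$, the scaling variable is $\omega/H_{\rm t}^4$. This is a prediction for the isolated model. In $\rm LiHo_{0.167}Y_{0.833}F_4$, nuclear spins and phonons offer further channels of relaxation, and we make no comparison with the data.

In conclusion, we have replaced the $\delta$-function and the gap of the static approximation by the exact weak-field line shape, at all finite temperatures down to and including $T_{\rm g}$, and have obtained its critical behavior. The limits are taken in the order $N\to\infty$, $\Gamma\to0$ and, in Eq.~(\ref{critical}), $s\to\infty$. We have not obtained a rate of convergence in $\Gamma$, nor the spectrum at frequencies far below $\Gamma^2/J$ for fixed $\Gamma$. The glass phase and the quantum critical point lie outside the present analysis.

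\begin{thebibliography}{99}

\bibitem{wu} W. Wu, B. Ellman, T. F. Rosenbaum, G. Aeppli, and D. H. Reich, Phys. Rev. Lett. {\bf 67}, 2076 (1991); W. Wu, D. Bitko, T. F. Rosenbaum, and G. Aeppli, Phys. Rev. Lett. {\bf 71}, 1919 (1993).

\bibitem{rg} M. J. Rozenberg and D. R. Grempel, Phys. Rev. Lett. {\bf 81}, 2550 (1998); arXiv:cond-mat/9802106.

\bibitem{huse} J. Miller and D. A. Huse, Phys. Rev. Lett. {\bf 70}, 3147 (1993); J. Ye, S. Sachdev, and N. Read, Phys. Rev. Lett. {\bf 70}, 4011 (1993).

\bibitem{glass} A. Andreanov and M. M\"uller, arXiv:1204.4156; M. Tikhanovskaya, S. Sachdev, and R. Samajdar, arXiv:2309.03255.

\bibitem{kiss} A. Kiss, G. Zar\'and, and I. Lovas, arXiv:2306.07337.

\bibitem{bieniek} P. Bieniek, T. Gr\"a{\ss}er, and G. S. Uhrig, arXiv:2604.21563.

\bibitem{graesser} T. Gr\"a{\ss}er, P. Bleicker, D.-B. Hering, M. Yarmohammadi, and G. S. Uhrig, arXiv:2107.07821.

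\bibitem{lrrs} H. Leschke, S. Rothlauf, R. Ruder, and W. Spitzer, J. Stat. Phys. {\bf 182}, 55 (2021).

\bibitem{mw} H. Leschke, C. Manai, R. Ruder, and S. Warzel, Phys. Rev. Lett. {\bf 127}, 207204 (2021); C. Manai and S. Warzel, arXiv:2605.19800 and arXiv:2608.23177.

\bibitem{ps} N. V. Prokof'ev and P. C. E. Stamp, Phys. Rev. Lett. {\bf 80}, 5794 (1998).

\bibitem{burin} A. L. Burin, arXiv:1610.00811; I. V. Gornyi, A. D. Mirlin, D. G. Polyakov, and A. L. Burin, Ann. Phys. (Berlin) {\bf 529}, 1600360 (2017).

\bibitem{zusman} L. D. Zusman, Chem. Phys. {\bf 49}, 295 (1980); A. Garg, J. N. Onuchic, and V. Ambegaokar, J. Chem. Phys. {\bf 83}, 4491 (1985).

\bibitem{bm} A. J. Bray and M. A. Moore, J. Phys. C {\bf 13}, L655 (1980).

\bibitem{berman} S. M. Berman, Indiana Univ. Math. J. {\bf 23}, 69 (1973).

\bibitem{leggett} A. J. Leggett, S. Chakravarty, A. T. Dorsey, M. P. A. Fisher, A. Garg, and W. Zwerger, Rev. Mod. Phys. {\bf 59}, 1 (1987).

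\bibitem{mcd} C. McDiarmid, in {\it Surveys in Combinatorics, 1989} (Cambridge University Press, 1989), p.~148. A function of $N$ independent variables that changes by at most $d$ when one variable is changed exceeds its mean by $x$ with probability at most $e^{-2x^2/Nd^2}$.

\bibitem{wf} G. Wilemski and M. Fixman, J. Chem. Phys. {\bf 60}, 866 (1974); M. Doi, Chem. Phys. {\bf 11}, 107 (1975).

\bibitem{feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, New York, 1971), Sec.~XIII.5. For monotone $c\ge0$, $\hat c(z)\sim Az^{-1/2}$ as $z\to0$ is equivalent to $c(s)\sim A(\pi s)^{-1/2}$ as $s\to\infty$.

\bibitem{sz} S. Kirkpatrick and D. Sherrington, Phys. Rev. B {\bf 17}, 4384 (1978); H. Sompolinsky and A. Zippelius, Phys. Rev. B {\bf 25}, 6860 (1982); G. Szamel, arXiv:2611.04078.

\end{thebibliography}

\end{document}
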